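\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\title{De Bruijn tori over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A de Bruijn torus is a doubly periodic array in which every $u\times v$
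matrix over a given alphabet occurs exactly once per period. We prove that
the elementary necessary conditions for its existence are sufficient, for
every alphabet and every window. This was known for alphabets of prime-power
size and for $2\times2$ windows. We also prove Mitchell's conjecture that the
de Bruijn digraph of order $k$ on $c$ symbols has a factor into cycles of
length $m$ whenever $m\mid c^k$ and $m>k$. The constructions add one prime
factor of the alphabet at a time and prescribe the return map over each
existing cycle. A sorting lemma for linear spaces of sequences makes these
lifts possible when the cycles are shorter than the window. When the two
periods are dominated by different primes, all corrections are confined to
one interval of columns, which a second coordinate of the array marks.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $\cA$ be an alphabet of $c\ge2$ symbols. For an array $A:\Z^2\to\cA$, write
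\[
 A[i,t]=\bigl(A(i+x,t+y)\bigr)_{0\le x<u,\ 0\le y<v}
\]
for its $u\times v$ window at $(i,t)$. We call $A$ an
\emph{$(R,S;u,v)_c$-torus} if it has period $R$ in $i$ and period $S$ in $t$,
and $(i,t)\mapsto A[i,t]$ is a bijection from $\Z_R\times\Z_S$ onto
$\cA^{u\times v}$. Such arrays are known as \emph{de Bruijn tori} or
\emph{perfect maps}. Counting gives $RS=c^{uv}$. If $R<u$, every window has
two equal rows, and if $R=u>1$, a constant window occurs $R$ times. The same
observations apply to columns. The de Bruijn torus conjecture asserts that
there is no other obstruction; see \cite{HI93,Pat96b,HMP96}.

\begin{theorem}\label{thm:main}
Let $c\ge2$ and $R,S,u,v\ge1$. An $(R,S;u,v)_c$-torus exists if and only if
\[
 RS=c^{uv},\qquad R>u\ \text{ or }\ R=u=1,\qquad S>v\ \text{ or }\ S=v=1.
\]
\end{theorem}

For a composite alphabet the theorem cannot be obtained by superposing tori
over its prime-power factors. For instance, it gives a
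$(2^9,3^9;3,3)_6$-torus, although neither a $(2^9,1;3,3)_2$-torus nor a
$(1,3^9;3,3)_3$-torus exists.

\subsection{Cycle factors of de Bruijn digraphs}
Let $B_n(c,k)$ be the digraph on $\cA^k\times\Z_n$ with arcs
\[
 (w_1w_2\cdots w_k,\,i)\longrightarrow(w_2\cdots w_kx,\,i+1)\qquad(x\in\cA).
\]
Thus $B_1(c,k)$ is the de Bruijn digraph. A partition of its vertices into
directed cycles of equal length is a \emph{perfect factor}. For general $n$,
such a partition is a \emph{perfect multi-factor}.

\begin{theorem}\label{thm:factors}
Let $c\ge2$ and $k,m,n\ge1$. The vertices of $B_n(c,k)$ can be partitioned
into directed cycles of length $mn$ if and only if $m\mid c^k$ and either
$mn>k$ or $(m,n)=(1,k)$.
\end{theorem}

The case $n=1$ is the perfect factor conjecture of Mitchell~\cite{Mit94}.
It is equivalent to the case $v=1$ of Theorem~\ref{thm:main}.

\subsection{Previous work}
Perfect maps go back to Reed and Stewart~\cite{RS62}. Fan, Fan, Ma and
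Siu~\cite{FFMS85} and Etzion~\cite{Etz88} constructed large binary families,
and Paterson~\cite{Pat94} settled the binary case. A question of Chung,
Diaconis and Graham~\cite{CDG92} on square tori over larger alphabets was
taken up by Hurlbert and Isaak~\cite{HI93}. Paterson proved
Theorem~\ref{thm:main} when $c$ is a prime power~\cite{Pat96a} and extended
the result to many parameter sets with composite $c$~\cite{Pat96b}. That
extension corresponds essentially to the first case in
Section~\ref{sec:completion}. Hurlbert, Mitchell and Paterson~\cite{HMP96}
settled $2\times2$ windows over every alphabet.

The perfect factor problem was solved by Etzion~\cite{Etz88} for $c=2$ and by
Paterson~\cite{Pat95} for prime powers. Mitchell~\cite{Mit94} introduced
multi-factors, constructed them for $n\ge k$, and used them to combine
alphabets. Mitchell and Paterson~\cite{MP98} used cyclic codes and
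interleaving to prove the conjecture for $k\le6$. To our knowledge, both
conjectures have remained open in general. We use Paterson's two prime-power
theorems, stated as Theorem~\ref{thm:paterson}, and prove the rest here.

\subsection{Lifting one prime at a time}
The plan of the proof resembles that of Park's Hamilton decompositions of directed
tori~\cite{Park26}. There a factorization is enlarged by one coordinate at a
time, and the new coordinate is chosen to have a prescribed return map over
every old cycle. In our setting the new coordinate is a prime factor of the
alphabet. Park must coordinate the choices on different cycles by a selection
theorem. Here those choices are independent, and the difficulty is that each
new coordinate must be a shift register of length $k$, even over a cycle of
length less than $k$.

Interleaving linear recurrences easily gives the required return map, but
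destroys the window property. Lemma~\ref{lem:sort} restores that property
without changing the return map. Its elementary steps are a periodic form of
the bridge operations on positroid cells \cite{Pos06,Lam15}. Taking the primes
in decreasing order then gives all the short cycle lengths.

\subsection{A marked interval of columns}
The remaining difficulty appears in the example $(2^9,3^9;3,3)_6$. The binary
coordinate can reveal the row number once the column number is known, and the
ternary coordinate can do the converse. To start the decoding, we arrange that
the row sums of a binary window determine the row number modulo $2^u$. This
forces period $v$ across the columns, which is incompatible with the required
period $S$ unless $v\mid S$.

As in \cite[Section~5]{Park26}, all corrections are
placed in a single interval. The row-sum rule is allowed to fail on $3v$
consecutive window positions. At those positions the other coordinate
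identifies the column without knowledge of the row.

For a prime $p$, let $N_p$ denote the largest power of $p$ dividing $N$. The
proof of Theorem~\ref{thm:main} has the following cases, up to transposition.
All but the first have $u,v\ge2$.
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Parameters & Construction & Reference\\
\midrule
$v=1$ & Sorted linear lifts & Theorem~\ref{thm:factors}\\
$R_p>u$ and $S_p>v$ for some $p$ & Prime-power torus and counters &
 Corollary~\ref{cor:extend}\\
$R_p\le u$ for all $p$ & Columns from a perfect factor &
 Proposition~\ref{prop:columns}\\
All other parameters & Two primes and a marked interval &
 Proposition~\ref{prop:two}\\
\bottomrule
\end{tabular}
\end{center}

\section{Window systems and lifts}\label{sec:prelim}
Sequences are indexed by $\Z$. The shift is $(Es)(i)=s(i+1)$, and over a field
we put $\Delta=E-1$. A period need not be the least period. When the window
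length $k$ is clear, we write $s[i]=(s(i),\ldots,s(i+k-1))$. A one-symbol
alphabet is allowed in inductions.

\subsection{Systems of sequences}
\begin{definition}
A set $\Sigma\subseteq\cA^\Z$ is a \emph{$k$-system} if, for every $i\in\Z$,
the map $s\mapsto s[i]$ is a bijection $\Sigma\to\cA^k$. It has
\emph{type $(m,n)$} if $E^n\Sigma=\Sigma$ and every orbit of $E^n$ on $\Sigma$
has exactly $m$ elements.
\end{definition}

\begin{lemma}\label{lem:dictionary}
The digraph $B_n(c,k)$ has a factor into cycles of length $mn$ if and only if
there is a $k$-system of type $(m,n)$ on $c$ symbols. If $RS=c^u$, an
$(R,S;u,1)_c$-torus exists if and only if there is a $u$-system of type
$(R,1)$ on $c$ symbols.
\end{lemma}
\begin{proof}
A system with $E^n\Sigma=\Sigma$ defines a permutation
$(s[i],i)\mapsto(s[i+1],i+1)$ of $\cA^k\times\Z_n$ along arcs. Its return to
layer $0$ is conjugate to $E^n$ on $\Sigma$. Conversely, follow a cycle factor
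in both directions from each vertex of layer $0$ and record the first letters.
For the second assertion, take one representative of each orbit as a column,
or, conversely, take all shifts of all columns.
\end{proof}

\subsection{Lifting over each cycle}
The next lemma is the product construction of \cite{Mit94,MP98}, with a
separate choice over each cycle.

\begin{lemma}[Prescribed returns]\label{lem:lift}
Let $\Sigma$ be a $k$-system on $\cA$ with $E^n\Sigma=\Sigma$. Suppose that
every $E^n$-orbit $O$ has size dividing $m$, and that there is a $k$-system
$\Sigma_O$ of type $(m/|O|,\,n|O|)$ on an alphabet $\cA'$. Then there is a
$k$-system of type $(m,n)$ on $\cA\times\cA'$.
\end{lemma}
\begin{proof}
Choose $s_O\in O$ and take all pairs $E^{nj}(s_O,s')$ with $j\in\Z$ and
$s'\in\Sigma_O$. Since $\Sigma_O$ is invariant under $E^{n|O|}$, the second
components paired with $E^{nj}s_O$ form exactly the $k$-system
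$E^{nj}\Sigma_O$. Hence the pairs form a $k$-system. The first component
returns after $|O|$ applications of $E^n$, and the second returns after
$m/|O|$ such returns.
\end{proof}

\subsection{Prime-power alphabets}
\begin{theorem}[Paterson \cite{Pat95,Pat96a}]\label{thm:paterson}
Let $c$ be a prime power.
\begin{enumerate}
\item If $m\mid c^k$ and $m>k$, there is a $k$-system of type $(m,1)$ on $c$
symbols.
\item If $RS=c^{uv}$, $R>u$ and $S>v$, there is an $(R,S;u,v)_c$-torus.
\end{enumerate}
\end{theorem}

The case $m=c^k$ of (i) is the classical \emph{de Bruijn sequence of order
$k$}. It has period $c^k$, and its window $s[i]$ determines $i$ modulo $c^k$.

\section{Sorting a linear space of sequences}\label{sec:sort}
A $k$-dimensional space of sequences is a $k$-system exactly when any $k$
consecutive evaluation functionals are independent. We show that this can
always be achieved by a periodic change of coordinates.

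\begin{lemma}[Sorting]\label{lem:sort}
Let $\F$ be a finite field, and let $L\le\F^\Z$ have dimension $k\ge1$ and
satisfy $E^nL=L$. There is a linear bijection $\Phi$ of $\F^\Z$, commuting
with $E^n$, such that $\Phi L$ is a $k$-system. If $|\F|\ge3$, then $\Phi$ can
be chosen to fix every constant sequence.
\end{lemma}
\begin{proof}
Fix nonzero $\lambda,\mu\in\F$, with $\lambda+\mu=1$ if $|\F|\ge3$. Let
$\ep_i\in L^*$ be evaluation at $i$. These functionals span $L^*$. Let $h$ be
the largest integer such that any $h$ consecutive $\ep_i$ are independent, and
suppose that $h<k$. Call $i$ \emph{deficient} if $\ep_{i-h},\ldots,\ep_i$ are
dependent. This property depends only on $i$ modulo $n$, because $E^n$ is an
automorphism of $L$. For a deficient $i$ we have
\begin{equation}\label{eq:span}
 U_i:=\langle\ep_{i-h},\ldots,\ep_i\rangle
 =\langle\ep_{i-h},\ldots,\ep_{i-1}\rangle
 =\langle\ep_{i-h+1},\ldots,\ep_i\rangle .
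\end{equation}
Some index is deficient, by the choice of $h$. If all were, then
\eqref{eq:span} would place all the functionals in one $h$-dimensional space.
Thus there is a deficient $i$ such that $i+1$ is not deficient. In particular
$n\ge2$ and $\ep_{i+1}\notin U_i$.

Apply the map which replaces $s(j)$ by $\lambda s(j)+\mu s(j+1)$ for all
$j\equiv i\pmod n$ and leaves the other entries unchanged. It commutes with
$E^n$. It is invertible, since no two modified positions are adjacent. It fixes
the constants when $\lambda+\mu=1$.

An interval ending at an unmodified position contains $j+1$ whenever it
contains a modified position $j$. The span of its functionals is therefore
unchanged. In particular, the new functionals at $i-h,\ldots,i-1$ span $U_i$.
The new functional at $i$ is $\lambda\ep_i+\mu\ep_{i+1}\notin U_i$. Hence the
new functionals at $i-h,\ldots,i$ are independent, and the same holds for the
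translates of this interval by multiples of $n$.

Any $h$ consecutive functionals thus remain independent, and the number of
deficient residue classes falls by one. After finitely many steps $h$
increases. We continue until $h=k$.
\end{proof}

\begin{corollary}\label{cor:periodic}
Let $p$ be prime and $n\ge k\ge1$. There is a linear $k$-system $L$ over $\F_p$
consisting of $n$-periodic sequences. If $p$ is odd, $L$ can be chosen to
contain the constants. Moreover, $L$ has a basis each of whose members has
$k-1$ consecutive zeros.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:sort} to a $k$-dimensional space of $n$-periodic sequences
containing the constants. For $0\le j<k$, let $\alpha_j\in L$ satisfy
$\alpha_j[j]=(1,0,\ldots,0)$. The matrix $(\alpha_j(i))_{0\le i,j<k}$ is
triangular with unit diagonal, so the $\alpha_j$ form a basis.
\end{proof}

\section{Counters}\label{sec:counters}
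Once positions are known modulo periods at least as large as the window,
further symbols can be used as counter digits. Each digit is a cyclic lift with
a single nonzero voltage, the simplest case of the single-interval lift
of~\cite{Park26}.

\begin{lemma}\label{lem:counter}
Let $p$ be prime, $n\ge1$, $I$ a finite set, and $\theta:I\to\Z$ a function.
There is a sequence $\xi:\Z\to\F_p^I$ of period $np^{|I|}$ such that
$(i\bmod n,\xi(i))$ determines $i$ modulo $np^{|I|}$, and
$\xi_e(i+1)=\xi_e(i)$ unless $i\equiv\theta(e)\pmod n$.
\end{lemma}
\begin{proof}
Add the coordinates one at a time, starting from period $n$. If the current
period is $M$, let the new coordinate $\xi_e$ increase by one from $i$ to $i+1$
when $i\equiv\theta(e)\pmod M$, and stay fixed otherwise. Then
$\xi_e(i+M)=\xi_e(i)+1$, so $(i\bmod M,\xi_e(i))$ determines $i$ modulo $pM$.
\end{proof}

In the next statement, vertical windows have length $u$ and horizontal windows
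have length $v$. The tensor product of two such windows is a $u\times v$
matrix.

\begin{proposition}[Two counters]\label{prop:counters}
Let $\alpha_1,\ldots,\alpha_g$ be $N$-periodic sequences over $\F_p$, each with
$u-1$ consecutive zeros. Let $\beta_1,\ldots,\beta_h$ be $T$-periodic sequences
over $\F_p$, each with $v-1$ consecutive zeros. Let $a,b\ge0$ with $a+b=gh$.
There are maps $D:\Z^2\to\F_p$ and $X:\Z^2\to\F_p^{g\times h}$, both with
periods $(Np^a,Tp^b)$, such that
\begin{equation}\label{eq:counter-window}
 D[i,t]=\sum_{j,k}X_{jk}(i,t)\,\alpha_j[i]\otimes\beta_k[t],
\end{equation}
and $(i\bmod N,\ t\bmod T,\ X(i,t))$ determines $(i,t)$ modulo $(Np^a,Tp^b)$.
\end{proposition}
\begin{proof}
Choose $\theta_j$ and $\theta'_k$ such that $\alpha_j(\theta_j+x)=0$ for
$0<x<u$ and $\beta_k(\theta'_k+y)=0$ for $0<y<v$. Partition the pairs $(j,k)$
into sets $I,J$ of sizes $a,b$. Apply Lemma~\ref{lem:counter} to $I$, with
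period $N$ and times $\theta_j$, and to $J$, with period $T$ and times
$\theta'_k$. Call the resulting sequences $\xi$ and $\xi'$, and put
\[
 X(i,t)=(\xi(i),\xi'(t)),\qquad
 D(i,t)=\sum_{j,k}X_{jk}(i,t)\alpha_j(i)\beta_k(t).
\]
Only \eqref{eq:counter-window} needs proof. Let $0\le x<u$ and $0\le y<v$, and
suppose that $X_{jk}(i+x,t+y)\ne X_{jk}(i,t)$. If $(j,k)\in I$, there is
$i'\equiv\theta_j\pmod N$ with $i\le i'<i+x$. Then $0<i+x-i'<u$, so
$\alpha_j(i+x)=0$. If $(j,k)\in J$, the same argument gives $\beta_k(t+y)=0$.
Thus $X(i+x,t+y)$ can be replaced by $X(i,t)$ in the formula for $D(i+x,t+y)$.
\end{proof}

This gives short proofs of two extension results of the kind obtained in
\cite{Mit94,Pat96b}.

\begin{corollary}\label{cor:extend}
\leavevmode
\begin{enumerate}
\item Suppose there is an $(N,T;u,v)_{c_0}$-torus with $c_0\ge2$. If
$c_0\mid c$, $N\mid R$, $T\mid S$ and $RS=c^{uv}$, then there is an
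$(R,S;u,v)_c$-torus.
\item If $n\ge k$ and $m\mid c^k$, there is a $k$-system of type $(m,n)$ on $c$
symbols.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $N\ge u$, $T\ge v$ and $a+b=uv$. Apply Proposition~\ref{prop:counters} to
bases, supplied by Corollary~\ref{cor:periodic}, of an $N$-periodic $u$-system
and a $T$-periodic $v$-system over $\F_p$. The matrices
$\alpha_j[i]\otimes\beta_k[t]$ form a basis of $\F_p^{u\times v}$ at every
position. Hence
\begin{equation}\label{eq:clocked}
 (i\bmod N,\ t\bmod T,\ D[i,t])\quad\text{determines}\quad
 (i\bmod Np^a,\ t\bmod Tp^b).
\end{equation}

For (i), the given torus has $N\ge u$ and $T\ge v$, and
$(R/N)(S/T)=(c/c_0)^{uv}$. If $c>c_0$, choose a prime $p\mid c/c_0$ and
exponents with $a+b=uv$, $p^a\mid R/N$ and $p^b\mid S/T$. By
\eqref{eq:clocked}, pairing the given torus with $D$ yields an
$(Np^a,Tp^b;u,v)_{c_0p}$-torus. Repeat until the alphabet has size $c$.

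For (ii), use induction on $c$, the case $c=1$ being trivial. Write $c=pc'$
with $p$ prime, and $m=p^am'$ with $a\le k$ and $m'\mid(c')^k$. Take
$(u,v,N,T)=(k,1,n,1)$ in \eqref{eq:clocked}. The $E^n$-shifts of the columns of
$D$ form a $k$-system of type $(p^a,n)$ over $\F_p$. Combine it, by
Lemma~\ref{lem:lift}, with a system of type $(m',np^a)$ on $c'$ symbols.
\end{proof}

\section{Cycle factors of every admissible length}\label{sec:factors}
\subsection{Lengths made of small prime powers}
We first treat the largest prime divisor of $m$. The cycles obtained at this
stage need not have equal lengths, since Lemma~\ref{lem:lift} completes each of
them separately.

\begin{lemma}\label{lem:largest}
Let $m=r^am'$, where $r$ is prime, $a\ge1$, and every prime divisor of $m'$ is
less than $r$. Suppose that $r^{a-1}\le k<mn$. There is an $E^n$-invariant
$k$-system over $\F_r$ in which every $E^n$-orbit has size $r^ad$ for some
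$d\mid m'$.
\end{lemma}
\begin{proof}
\emph{Choice of degrees.}
Choose $1=m_0,m_1,\ldots,m_h=m'$ with each ratio $\ell_j=m_j/m_{j-1}$ prime. In
$\F_r[z]$ put $H_j=(z^{m_j}-1)/(z^{m_{j-1}}-1)$. Then
\[
 z^m-1=\bigl((z-1)H_1\cdots H_h\bigr)^{r^a},\qquad
 H_j(1)=\ell_j\ne0,\qquad \deg H_j=m_j-m_{j-1}.
\]
Let $M=nr^a$. We claim that the sums
\[
 e_0+\sum_{i=1}^je_i\deg H_i,\qquad
 r^{a-1}\le e_0<M,\quad 0\le e_1,\ldots,e_j\le M,
\]
include every integer in $[r^{a-1},Mm_j-1]$. This is clear for $j=0$. The
interval for $j-1$ contains
\[
 Mm_{j-1}-r^{a-1}\ge(r-1)m_{j-1}>(\ell_j-1)m_{j-1}=\deg H_j
\]
integers. Its translates by $0,\deg H_j,\ldots,M\deg H_j$ therefore cover the
interval for $j$, which proves the claim.

Since $Mm_h=mn$, the integer $k$ is such a sum with $j=h$. Distribute the
factors of $(z-1)^{e_0}\prod_iH_i^{e_i}$ among $n$ polynomials, giving each at
most $r^a$ copies of each factor. The bounds on $e_0$ allow us to obtain monic
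divisors $g_0,\ldots,g_{n-1}$ of $z^m-1$, of total degree $k$, such that the
multiplicity $e$ of $z-1$ in $g_0$ satisfies $r^{a-1}\le e<r^a$.

\emph{The return map.}
For a sequence $s$ and $0\le j<n$, put $s_j(i)=s(j+ni)$. Then $E^n$ acts as $E$
on each $s_j$. Let $C$ be the set of solutions of
\[
 g_0(E)s_0=1,\qquad g_j(E)s_j=0\quad(1\le j<n),
\]
where $1$ is the constant sequence. Every $g_j$ has nonzero constant term.
Hence $C$ is a coset of the $k$-dimensional solution space $L$ of the
homogeneous equations. Both $C$ and $L$ are $E^n$-invariant.

The polynomial $(z-1)g_0$ annihilates $s_0$, and it divides $z^m-1$ because
$e<r^a$. Thus every orbit in $C$ has size dividing $m$. Suppose that the size
of the orbit of $s$ divides $m/r$. Then $s_0$ is annihilated by the greatest
common divisor of $(z-1)g_0$ and $z^{m/r}-1$. The multiplicity of $z-1$ in
$z^{m/r}-1$ is $r^{a-1}\le e$, so this common divisor divides $g_0$. That
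contradicts $g_0(E)s_0=1$. Every orbit size is therefore of the stated form.

\emph{The window property.}
Apply Lemma~\ref{lem:sort} to $L$. The set $\Phi C$ is a coset of the linear
$k$-system $\Phi L$, so it is a $k$-system. It has the same orbit sizes as $C$,
since $\Phi$ is a bijection commuting with $E^n$.
\end{proof}

\begin{proposition}\label{prop:short}
Suppose that $mn>k$, that every prime divisor of $m$ divides $c$, and that
every prime power dividing $m$ is at most $k$. Then there is a $k$-system of
type $(m,n)$ on $c$ symbols.
\end{proposition}
\begin{proof}
Use induction on $m$. The case $m=1$ is Corollary~\ref{cor:extend}(ii).
Otherwise let $r$ be the largest prime divisor of $m$, write $m=r^am'$ with
$r\nmid m'$, and take the system of Lemma~\ref{lem:largest}. An orbit of size
$r^ad$ requires a system of type $(m'/d,\,nr^ad)$ on $c/r$ symbols. The product
of these two parameters is still $mn$, and every prime divisor of $m'$ divides
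$c/r$. Such a system exists by induction, and Lemma~\ref{lem:lift} completes
the proof.
\end{proof}

\begin{example}
Take $c=m=10$, $k=7$ and $n=1$. Over $\F_5$, the solutions of
$(E-1)^2(E+1)^5s=1$ form cycles of lengths $5$ and $10$. Over a cycle of length
$5$ we need a binary $7$-system of type $(2,5)$. Interleave five binary
sequences: one alternating, three arbitrary of period $2$, and one zero. This
gives an affine space of dimension $7$ on which $E^5$ is an involution without
fixed points. Sorting with period $5$ turns it into a $7$-system. Over a cycle
of length $10$ we use Corollary~\ref{cor:periodic}.
\end{example}

\subsection{All lengths}
\begin{proof}[Proof of Theorem~\ref{thm:factors}]
We work with systems, by Lemma~\ref{lem:dictionary}. A $k$-system of type
$(m,n)$ has $c^k$ members, so $m\mid c^k$. They all have period $mn$, so
$mn\ge k$. If $mn=k$, the system consists of all $k$-periodic sequences. It
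then contains a constant sequence, which forces $m=1$. Conversely, the
$k$-periodic sequences form a system of type $(1,k)$.

Now suppose that $m\mid c^k$ and $mn>k$. By Proposition~\ref{prop:short}, we
may assume that $m_p>k$ for some prime $p$. It suffices to construct a system
of type $(m_p,n)$ on $c_p$ symbols. Indeed, Corollary~\ref{cor:extend}(ii)
supplies one of type $(m/m_p,\,nm_p)$ on $c/c_p$ symbols, and
Lemma~\ref{lem:lift} combines the two.

Put $P=c_p^k$. If $m_pn_p\mid P$, Theorem~\ref{thm:paterson}(i) gives a system
of type $(m_pn_p,1)$, and this also has type $(m_p,n)$.

Otherwise $w=P/m_p$ divides $g=\gcd(n,P)$. Let $Z$ be a de Bruijn sequence of
order $k$ on $c_p$ symbols. For $0\le d<g$, the vertices $(Z[i+d],\,i\bmod n)$,
$i\in\Z$, form a cycle $C_d$ of length $nP/g$ in $B_n(c_p,k)$. These cycles
partition the vertices. Choose $i_0$ with $Z[i_0]$ constant. The windows
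$Z[i_0-1]$ and $Z[i_0]$ have the same last $k-1$ letters. Consequently, in
layer $i_0-1-d$, the cycles $C_d$ and $C_{d+1}$ have vertices with equal
out-neighbourhoods. Exchanging the successors of two such vertices joins the
cycles containing them, whenever those cycles are distinct. Join the $C_d$
successively in groups of $g/w$ consecutive indices. Every resulting cycle has
length $nP/w=nm_p$.
\end{proof}

\section{Arrays with columns in a system}\label{sec:columns}
The first part of the next proposition is a form of the column construction of
Etzion~\cite{Etz88}; see also \cite{HI93}. The second part provides the marked
interval.

\begin{proposition}\label{prop:columns}
Let $\Sigma$ be a $u$-system of type $(g,N)$ on $c$ symbols. Suppose that $g$
is odd or $c^u/g$ is even. Let $v\ge2$ and $T=c^{uv}/g$. There is an array $B$
with periods $(Ng,T)$ and the following property.
\begin{enumerate}
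\item If $B[i,t]=B[i',t']$ and $i\equiv i'\pmod N$, then
$i\equiv i'\pmod{Ng}$ and $t\equiv t'\pmod T$.
\end{enumerate}
Suppose further that $\gcd(N,g)=1$ and that $\Sigma_0\subseteq\Sigma$ is a
nonempty $E$-invariant set of $g$-periodic sequences. Then $B$ can also be
chosen to satisfy:
\begin{enumerate}[start=2]
\item If $B[i,t]=B[i',t']$ and $0\le t<|\Sigma_0|^v/g$, then
$t\equiv t'\pmod T$.
\end{enumerate}
\end{proposition}
\begin{proof}
The shift $E^N$ generates a group $\Gamma\cong\Z_g$ acting freely on $\Sigma$.
It acts diagonally on tuples. Form the digraph with vertex set
$\Sigma^{v-1}/\Gamma$ and arc set $\Sigma^v/\Gamma$, each arc leading from its
prefix to its suffix. It is connected and balanced and has $T$ arcs, so it has
an Euler tour.

When $\Sigma_0$ is given, we choose a tour that starts with all the arcs of
$\Sigma_0^v/\Gamma$. These arcs form a connected balanced subdigraph. If
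$\Sigma_0\ne\Sigma$, the remaining arcs form a balanced spanning subdigraph.
It is connected, because repeatedly appending a fixed letter outside
$\Sigma_0$ leads from every vertex to one common vertex. We concatenate Euler
tours of the two subdigraphs.

Since $\Gamma$ acts freely on $\Sigma^{v-1}$, the tour lifts to a sequence
$\sigma_0,\sigma_1,\ldots$ of members of $\Sigma$. Its first $T$ windows of
length $v$ represent each $\Gamma$-orbit on $\Sigma^v$ once. We check that the
lift closes. Choose a $\Gamma$-equivariant map $\phi:\Sigma\to\Z_g$, and put
$\kappa=c^u/g$. Give an arc the voltage $\phi(\sigma')-\phi(\sigma)$, where
$\sigma,\sigma'$ are its first two letters. Each element of $\Z_g$ is the
voltage of $\kappa^vg^{v-2}$ arcs. Therefore
\[
 \phi(\sigma_T)-\phi(\sigma_0)=\kappa^vg^{v-2}\,\frac{g(g-1)}2=0
 \qquad\text{in }\Z_g,
\]
by the parity hypothesis. The lift thus extends to a $T$-periodic sequence
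$(\sigma_t)_{t\in\Z}$. Put $B(i,t)=\sigma_t(i)$.

For (i), let $\gamma=E^{i'-i}\in\Gamma$. For $0\le y<v$, the members
$\sigma_{t+y}$ and $\gamma\sigma_{t'+y}$ of $\Sigma$ have the same window at
$i$, so they are equal. The $v$-tuples at $t$ and $t'$ lie in one orbit, whence
$t\equiv t'\pmod T$. Then $\gamma$ fixes $\sigma_t$, so $Ng\mid i'-i$.

For (ii), the columns $\sigma_t,\ldots,\sigma_{t+v-1}$ lie in $\Sigma_0$. Since
$\gcd(N,g)=1$, some $\gamma\in\Gamma$ agrees with $E^{i-i'}$ on $\Sigma_0$. Now
$\gamma\sigma_{t+y}$ and $\sigma_{t'+y}$ are members of $\Sigma$ with the same
window at $i'$. They are equal, and again $t\equiv t'\pmod T$.
\end{proof}

\section{Two primes and a marked interval}\label{sec:two}
We prepare one system for the columns and one for the rows, and then combine
them.

\subsection{Columns that can be recognized in every row}
\begin{lemma}\label{lem:marker}
Let $q$ be an odd prime, let $N\ge u$ be coprime to $q$, and let $a\ge0$
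satisfy $q^a\le u$. There is a $u$-system $\Sigma$ of type $(q^a,N)$ over
$\F_q$ containing an $E$-invariant set $\Sigma_0$ of $q^a$-periodic sequences
with $|\Sigma_0|\ge q^{a+1}$.
\end{lemma}
\begin{proof}
For $a=0$, use Corollary~\ref{cor:periodic} and let $\Sigma_0$ be the
constants. Let $a\ge1$ and put $j=q^a-1$. Then $a+1\le j<u$ and $q^{a-1}\le j$.
By Corollary~\ref{cor:periodic}, there is a linear $(u-j+1)$-system $L$ of
$N$-periodic sequences containing the constants. Define
\[
 \Sigma=\{s:\Delta^js\in1+\Delta L\},\qquad \Sigma_0=\{s:\Delta^js=1\}.
\]
The space $\Delta L$ has dimension $u-j$. If $x\in L$ and $\Delta x$ has a zero
window of length $u-j$, then $x$ has a constant window of length $u-j+1$, so
$x$ is constant. Hence $\Delta L$ is a $(u-j)$-system. A window of $s$ of
length $u$ is equivalent to its first $j$ entries together with a window of
$\Delta^js$ of length $u-j$. It follows that $\Sigma$ is a $u$-system. It is
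invariant under $E^N$.

The set $\Sigma_0$ is $E$-invariant and has $q^j$ elements. Since
$\Delta^{q^i}=E^{q^i}-1$ and $q^{a-1}\le j<q^a$, each of them has least period
exactly $q^a$.

Let $W$ be the space of $N$-periodic sequences with sum zero over a period. It
contains $\Delta L$. As $q\nmid N$, it contains no nonzero constant, so
$\Delta$ is bijective on $W$. Every $s\in\Sigma$ can therefore be written as
$s_0+w$ with $s_0\in\Sigma_0$ and $w\in W$. Thus $E^{Nh}s=s$ if and only if
$E^{Nh}s_0=s_0$, which holds if and only if $q^a\mid h$.
\end{proof}

\subsection{Rows with one exceptional interval}
\begin{lemma}\label{lem:rows}
Let $p$ be prime, $v\ge2$ and $T\ge4v-1$. There are $T$-periodic sequences
$\beta_0,\ldots,\beta_{v-1}$ over $\F_p$ such that:
\begin{enumerate}
\item the windows $\beta_0[t],\ldots,\beta_{v-1}[t]$ form a basis of $\F_p^v$
for every $t$;
\item each of $\beta_1,\ldots,\beta_{v-1}$ has $v-1$ consecutive zeros;
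\item for $3v\le t<T$, the entries of $\beta_0[t]$ have sum $1$, and those of
$\beta_k[t]$ have sum $0$ for every $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $n\equiv T\pmod v$ with $v\le n<2v$. Evaluating a basis of the system in
Corollary~\ref{cor:periodic} gives an $n$-periodic sequence of vectors
$y_t\in\F_p^v$, any $v$ consecutive ones of which form a basis. Put $e_k=y_k$
for $0\le k<v$, and $\chi=e_0+\cdots+e_{v-1}$. Let $(x_t)$ be the $T$-periodic
sequence whose terms $x_0,\ldots,x_{T-1}$ are
\[
 y_0,\ldots,y_{n-1},\quad e_0,e_1,\ldots,e_{v-1},\quad
 \chi,e_1,\ldots,e_{v-1},
\]
followed by $(T-n-2v)/v\ge0$ copies of $e_0,\ldots,e_{v-1}$.

For $0\le t\le n$, the window $x[t]$ equals $y[t]$. For $n<t\le n+v$, it is a
rearrangement of $\chi,e_1,\ldots,e_{v-1}$. For $n+v<t<T$, it is a
rearrangement of $e_0,\ldots,e_{v-1}$, and so has sum $\chi$. In all three
cases it is a basis.

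Let $f_0,\ldots,f_{v-1}$ be the basis dual to $\chi,e_1,\ldots,e_{v-1}$, and
put $\beta_k(t)=f_k(x_t)$. This gives (i), and also (iii) because $n+v<3v$. For
$k\ge1$, the $v-1$ terms following $x_{n+k}$ are
$e_{k+1},\ldots,e_{v-1},\chi,e_1,\ldots,e_{k-1}$. The functional $f_k$ vanishes
on all of them, which proves (ii).
\end{proof}

\subsection{The torus}
\begin{proposition}\label{prop:two}
Let $u,v\ge2$, and let $p\ne q$ be primes with $q$ odd. Let $a\ge0$ satisfy
$q^a\le u$, and let $0\le b\le u(v-1)$. Then there is a
\[
 \bigl(p^{uv-b}q^a,\ p^bq^{uv-a};\ u,v\bigr)_{pq}\text{-torus}.
\]
\end{proposition}
\begin{proof}
Put $N=p^u$ and $T=q^{uv-a}$. Since $a<u$, we have $T\ge3^v\ge4v-1$. Call $t$
\emph{marked} if its least nonnegative residue modulo $T$ is less than $3v$.

\emph{The $q$-ary coordinate.}
Apply Proposition~\ref{prop:columns}, with $g=q^a$, to the sets of
Lemma~\ref{lem:marker}. We have
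\[
 |\Sigma_0|^v/q^a\ge q^{(a+1)v-a}\ge3^v\ge3v.
\]
We obtain an array $B$ over $\F_q$, with periods $(Nq^a,T)$, such that
$B[i,t]=B[i',t']$ has the following consequences.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item If $i\equiv i'\pmod N$, then $i\equiv i'\pmod{q^a}$ and
$t\equiv t'\pmod T$.
\item If $t$ or $t'$ is marked, then $t\equiv t'\pmod T$.
\end{enumerate}

\emph{The $p$-ary coordinate.}
Let $Z$ be a de Bruijn sequence of order $u$ over $\F_p$; its period is $N$.
Let $\alpha_1,\ldots,\alpha_u$ be a basis of an $N$-periodic $u$-system as in
Corollary~\ref{cor:periodic}, and take $\beta_0,\ldots,\beta_{v-1}$ from
Lemma~\ref{lem:rows}. Apply Proposition~\ref{prop:counters} to
$\alpha_1,\ldots,\alpha_u$ and $\beta_1,\ldots,\beta_{v-1}$, with exponents
$u(v-1)-b$ and $b$. Define
\[
 A(i,t)=Z(i)\beta_0(t)+D(i,t).
\]
This array has periods $(p^{uv-b},Tp^b)$, and its windows are
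\begin{equation}\label{eq:A}
 A[i,t]=Z[i]\otimes\beta_0[t]
 +\sum_{k=1}^{v-1}\Bigl(\sum_{j=1}^uX_{jk}(i,t)\alpha_j[i]\Bigr)
  \otimes\beta_k[t].
\end{equation}
We claim that $A[i,t]=A[i',t']$ has the following consequences.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item If $t\equiv t'\pmod T$, then $i\equiv i'\pmod{p^{uv-b}}$ and
$t\equiv t'\pmod{Tp^b}$.
\item If neither $t$ nor $t'$ is marked, then $i\equiv i'\pmod N$.
\end{enumerate}
For (A1), compare coefficients in \eqref{eq:A} with respect to the basis
$\beta_k[t]=\beta_k[t']$. The coefficient of $\beta_0[t]$ gives $Z[i]=Z[i']$,
so $i\equiv i'\pmod N$. The windows $\alpha_j[i]=\alpha_j[i']$ also form a
basis, so the other coefficients give $X(i,t)=X(i',t')$. Now apply the last
assertion of Proposition~\ref{prop:counters}. For (A2),
Lemma~\ref{lem:rows}(iii) shows that the vector of row sums of $A[i,t]$ is
$Z[i]$ whenever $t$ is unmarked.

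\emph{Decoding.}
Since $N\mid p^{uv-b}$, the array $(A,B)$ has periods $R=p^{uv-b}q^a$ and
$S=Tp^b$. Suppose that its windows at $(i,t)$ and $(i',t')$ coincide. If $t$ or
$t'$ is marked, then (B2) gives $t\equiv t'\pmod T$, and (A1) gives
$i\equiv i'\pmod N$. If neither is marked, then (A2) gives
$i\equiv i'\pmod N$, and (B1) gives $t\equiv t'\pmod T$. In either case the
hypotheses of both (A1) and (B1) hold. Together they give
$i\equiv i'\pmod R$ and $t\equiv t'\pmod S$. The $RS=(pq)^{uv}$ windows are
therefore distinct, and every matrix occurs once.
\end{proof}

\section{Completion of the proof}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in the introduction. If $v=1$, sufficiency follows from
Theorem~\ref{thm:factors} and Lemma~\ref{lem:dictionary}. The case $u=1$ is its
transpose. Assume that $u,v\ge2$, so that $R>u$ and $S>v$. Note that
$R_pS_p=c_p^{uv}$ for every prime $p$.

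\emph{Case 1: $R_p>u$ and $S_p>v$ for some prime $p$.}
Theorem~\ref{thm:paterson}(ii) gives an $(R_p,S_p;u,v)_{c_p}$-torus. Apply
Corollary~\ref{cor:extend}(i).

\emph{Case 2: $R_p\le u$ for every prime $p$, or $S_p\le v$ for every prime
$p$.}
By transposition, assume the former. Every prime then has exponent less than
$u$ in $R$. Hence $R\mid c^u$, and $c^u/R$ is even if $R$ is even.
Theorem~\ref{thm:factors} gives a $u$-system of type $(R,1)$ on $c$ symbols.
Proposition~\ref{prop:columns}(i), with $g=R$ and $N=1$, gives an array with
periods $(R,S)$ whose $RS$ windows are distinct.

\emph{Case 3: neither of the preceding cases holds.}
There are primes $p,q$ with $R_p>u$ and $S_q>v$. Since Case~1 fails, we have
$S_p\le v$ and $R_q\le u$, and in particular $p\ne q$. Transposition exchanges
the roles of $p$ and $q$, so we may assume that $q$ is odd. Write $R_q=q^a$ and
$S_p=p^b$. Then $q^a\le u$ and $b\le v-1$. Proposition~\ref{prop:two} gives a
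torus on $pq$ symbols with periods $p^{uv-b}q^a$ and $p^bq^{uv-a}$. These
divide $R$ and $S$, respectively, because $p^{uv}\mid R_pS_p$ and
$q^{uv}\mid R_qS_q$. Corollary~\ref{cor:extend}(i) extends it to an
$(R,S;u,v)_c$-torus.
\end{proof}

\section{Further questions}\label{sec:questions}
The definition of a de Bruijn torus extends to any number of dimensions, with
the analogous necessary conditions; see \cite{HI95}. Our proof starts from
Theorem~\ref{thm:paterson}(ii) in Case~1, and we have no substitute for that
theorem in higher dimensions.

\begin{question}
Let $d\ge3$, and suppose that $R_j>u_j$ for all $j$ and
$R_1\cdots R_d=c^{u_1\cdots u_d}$. Is there always a $c$-ary array with periods
$(R_1,\ldots,R_d)$ containing every $u_1\times\cdots\times u_d$ pattern exactly
once per period?
\end{question}

In applications one recovers a position from its window. The proof of
Proposition~\ref{prop:two} does this by linear algebra, apart from locating
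windows in one de Bruijn sequence and in one Euler tour.

\begin{question}
Can the tori of Theorem~\ref{thm:main} always be chosen so that a position is
computable from its window in time polynomial in $uv\log c$?
\end{question}

\end{document}
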